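\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{notation}[definition]{Notation}
\newtheorem{example}[definition]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sh}{\mathcal{H}^{\mathrm{st}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\ex}{^{\mathrm{ex}}}
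\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator*{\colim}{colim}

\title{The stable hull of a $d$-exact $\infty$-category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Klemenc's embedding theorem from exact $\infty$-categories to
$d$-exact $\infty$-categories, for all $d\geq 1$. The universal exact functor
to a stable $\infty$-category is fully faithful with $d$-rigid image under
one-sided axioms alone. The remaining axioms hold precisely when it reflects
admissible sequences and its image is closed under $d$-extensions. We deduce
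that a weakly idempotent complete $d$-exact $\infty$-category is $d$-cluster
tilting in a unique weakly idempotent complete exact $\infty$-category. For
each $d\geq 2$, we construct an ordinary $d$-exact category which is not a
$d$-cluster tilting subcategory of any exact category. This answers a question
of Kvamme in the negative.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An extension-closed subcategory of a stable $\infty$-category inherits a class
of exact sequences. Barwick's exact $\infty$-categories \cite{Bar} axiomatize
this structure, and Klemenc proved that there are no other examples.

\begin{theorem*}[{\cite[Th.~1]{Kle}}]
A small exact $\infty$-category $\cE$ admits a universal exact functor
$\cE\to\sh(\cE)$ to a stable $\infty$-category. This functor is fully faithful,
it reflects exact sequences, and its image is closed under extensions.
\end{theorem*}

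Saunier and Winges \cite{SW} have since shown that $\sh(\cE)$ has a bounded
heart structure whose heart is the weak idempotent completion of $\cE$. Nielsen
and Winges \cite{NW} gave a presentable version of the theorem, and Chen
\cite{Che} proved an analogue for dg categories.

These results concern exact sequences with three terms. Higher homological
algebra works instead with sequences
\[
X_{d+1}\to X_d\to\dots\to X_1\to X_0
\]
for a fixed $d\geq1$. Jasso \cite{Jas} axiomatized such sequences in ordinary
categories, and Mochizuki and Nakaoka \cite{MN} did so in dg categories.
Definition~\ref{def:dexact} adapts their notion to $\infty$-categories. The
resulting \emph{$d$-exact $\infty$-categories} are
\begin{itemize}
\item Barwick's exact $\infty$-categories if $d=1$, and
\item Jasso's $d$-exact categories if the mapping spaces are discrete.
\end{itemize}
If only the axioms on composites and pullbacks of fibrations are imposed, we
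speak of a \emph{one-sided} $d$-exact $\infty$-category.

An additive subcategory $\cA$ of a stable $\infty$-category is \emph{$d$-rigid}
if $\Ext^i(\cA,\cA)=0$ for $0<i<d$. It is \emph{closed under $d$-extensions} if
the fiber of every morphism $a\to\Sigma^db$ with $a,b\in\cA$ lies in
$\cA*\Sigma\cA*\dots*\Sigma^{d-1}\cA$. For $d=1$, the first condition is empty
and the second is closure under extensions. Our main theorem is proved in
Section~\ref{sec:properties}.

\begin{theorem}\label{thm:main}
Let $d\geq1$ and let $\cA$ be a small one-sided $d$-exact $\infty$-category.
There is an exact functor $\eta\colon\cA\to\sh(\cA)$ to a small stable
$\infty$-category which induces an equivalence
\[
\Fun\ex(\sh(\cA),\cC)\xrightarrow{\ \sim\ }\Fun\ex(\cA,\cC)
\]
for every stable $\infty$-category $\cC$. Furthermore,
\begin{enumerate}
\item[(1)] $\eta$ is fully faithful and its essential image is $d$-rigid.
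\end{enumerate}
The $\infty$-category $\cA$ is $d$-exact if and only if, in addition,
\begin{enumerate}
\item[(2)] every complex $X_{d+1}\to\dots\to X_0$ in $\cA$ whose total object
vanishes in $\sh(\cA)$ is admissible, and
\item[(3)] the essential image of $\eta$ is closed under $d$-extensions.
\end{enumerate}
\end{theorem}

Klemenc's theorem is the two-sided case with $d=1$. For $d=1$, part (1) is due
to Henrard and van Roosmalen when $\cA$ is an ordinary category
\cite[Th.~1.2]{HR}; see also the sheaf-theoretic argument in
\cite[Sec.~2]{NW}. For ordinary $d$-exact categories, Ebrahimi and
Ebrahimi--Nasr-Isfahani obtained analogues of (1) and (3) for an embedding into
an abelian category; see the introduction of \cite{Kva}.

Combining Theorem~\ref{thm:main} with Proposition~\ref{prop:induced} gives a
description of all small $d$-exact $\infty$-categories.

\begin{corollary*}
For a small additive $\infty$-category $\cA$ and a class $\cS$ of complexes
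$X_{d+1}\to\dots\to X_0$ in $\cA$, the following are equivalent:
\begin{enumerate}
\item The pair $(\cA,\cS)$ is a $d$-exact $\infty$-category.
\item One can embed $\cA$ in a stable $\infty$-category $\cC$ as a $d$-rigid
additive subcategory closed under $d$-extensions, so that $\cS$ is the class of
complexes whose total object vanishes in $\cC$.
\end{enumerate}
\end{corollary*}

The motivating examples of $d$-exact categories are $d$-cluster tilting
subcategories. The stable hull allows us to reconstruct the ambient category.

\begin{theorem}\label{thm:ct}
Let $\cA$ be a small weakly idempotent complete $d$-exact $\infty$-category.
Then
\[
\cE=(\cA*\Sigma\cA*\dots*\Sigma^{d-1}\cA)\cap
(\Sigma^{1-d}\cA*\dots*\Sigma^{-1}\cA*\cA)\subseteq\sh(\cA)
\]
is a weakly idempotent complete exact $\infty$-category which contains $\cA$ as
a $d$-cluster tilting subcategory and induces its $d$-exact structure. These
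properties determine $\cE$ up to exact equivalence under $\cA$. Moreover,
$\sh(\cE)\simeq\sh(\cA)$. If the mapping spaces of $\cA$ are $n$-truncated for
some $n\geq0$, then so are those of $\cE$.
\end{theorem}

The closest earlier results are the following. Kvamme \cite{Kva} proved the
existence and uniqueness of $\cE$ for ordinary categories, which is the case
$n=0$. Tomonaga \cite{Tom} proved the corresponding statement for idempotent
complete $d$-stable dg categories, where the ambient category is
pretriangulated; compare Corollary~\ref{cor:stable}. Mochizuki and Nakaoka
\cite[Th.~B]{MN} proved the opposite direction for dg categories: a $d$-cluster
tilting subcategory of an exact dg category is $d$-exact.
Theorem~\ref{thm:ct} assumes neither discreteness, nor stability, nor a linear
structure. We do not discuss compatibility with a given dg enrichment.

Kvamme asks whether weak idempotent completeness can be dropped from his
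existence theorem \cite[Question~1]{Kva}. Although Theorem~\ref{thm:main} needs
no such hypothesis, the answer is no.

\begin{theorem}\label{thm:example}
For every $d\geq2$, there is a small ordinary $d$-exact category which is not
equivalent, as a $d$-exact category, to a $d$-cluster tilting subcategory of
any exact category, or of any exact $\infty$-category.
\end{theorem}

We construct $\sh(\cA)$ as Klemenc does, as a Verdier quotient. The truncation
argument for (1) is of the kind used by Amiot \cite{Ami} for cluster categories
and by Chen \cite{Che}. The idea of effacing an extension and then pushing out,
used for (3), goes back to Keller \cite[App.~A]{Kel}. The formula for $\cE$ is
suggested by the constructions in \cite{Kva} and \cite{SW}.

\section{Preliminaries}

We fix $d\geq1$. Subcategories are full and closed under equivalences. In a
stable $\infty$-category, $\hom$ denotes the mapping spectrum,
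$\Hom=\pi_0\hom$ and $\Ext^i(x,y)=\Hom(x,\Sigma^iy)$. We write
$\mathcal U*\mathcal V$ for the class of objects $e$ admitting a cofiber
sequence $u\to e\to v$ with $u\in\mathcal U$ and $v\in\mathcal V$. This
operation is associative. If $\cA$ is an additive subcategory of a stable
$\infty$-category $\cC$, we put
\[
\cC[m,n]=\Sigma^m\cA*\Sigma^{m+1}\cA*\dots*\Sigma^n\cA,
\]
with $\cC[m,n]=0$ for $n<m$. The appendix contains three lemmas on these
subcategories. An additive $\infty$-category is \emph{weakly idempotent
complete} if every split monomorphism in it has a complement.

\subsection{Additive presheaves}

Let $\cA$ be a small additive $\infty$-category. Let $\cD$ be the stable
$\infty$-category of finite product preserving functors from $\cA\op$ to
spectra. It has a pointwise t-structure, whose heart is the category of
\emph{modules}, that is, of additive functors from $\Ho(\cA)\op$ to abelian
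groups. Thus $M\in\cD_{\leq n}$ means that $\pi_iM=0$ for $i>n$. The Yoneda
embedding identifies $\cA$ with a subcategory of $\cD_{\geq0}$, and
$\hom(a,M)\simeq M(a)$ for $a\in\cA$. Let $\cK=\cK(\cA)$ be the smallest stable
subcategory of $\cD$ containing $\cA$. It is essentially small.

\begin{prop}[{\cite{Kle}, see \cite[Sec.~3]{SW}}]\label{prop:K}
For every stable $\cC$, restriction is an equivalence from $\Fun\ex(\cK,\cC)$
to the $\infty$-category of additive functors $\cA\to\cC$.
\end{prop}

In particular, $\cK(\cA\op)\simeq\cK(\cA)\op$, and $\cD$ is the
$\infty$-category of exact functors from $\cK\op$ to spectra. Since
$\Ext^i_\cK(\cA,\cA)=0$ for all $i>0$, Lemma~\ref{lem:sort} shows that each
$\cK[m,n]$ is closed under extensions. Hence $\cK=\bigcup_n\cK[-n,n]$.

\begin{notation}\label{not:R}
Let $\Phi\colon\cK\to\cC$ be an exact functor. For $c\in\cC$, let $Rc\in\cD$ be
the restriction of $\hom_\cC(\Phi(-),c)$ to $\cA$. By the Yoneda Lemma,
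\begin{equation}\label{eq:adj}
\hom_\cD(P,Rc)\simeq\hom_\cC(\Phi P,c)\qquad\text{for }P\in\cK.
\end{equation}
We define an exact functor $Q\colon\cK\to\cD$ by $QP=\cofib(P\to R\Phi P)$.
\end{notation}

\begin{prop}[{\cite[Th.~I.3.3]{NS}}]\label{prop:verdier}
Let $\cN\subseteq\cK$ be a stable subcategory. The Verdier quotient $\cK/\cN$
is stable, and restriction identifies exact functors out of $\cK/\cN$ with
exact functors out of $\cK$ which vanish on $\cN$. The mapping spaces are the
filtered colimits
\[
\Map_{\cK/\cN}(P',P)\simeq\colim_{N\in\cN_{/P}}\Map_\cK(P',\cofib(N\to P)).
\]
\end{prop}

\subsection{Complexes}

As in \cite[Sec.~1.2.2]{HA}, we encode homotopy coherent complexes as filtered
objects.

\begin{definition}
A \emph{complex of length $n$} in a stable $\infty$-category is a diagram
\[
X=(F_0X\to F_1X\to\dots\to F_nX).
\]
Its \emph{terms} are $X_i=\Sigma^{-i}(F_iX/F_{i-1}X)$, where $F_{-1}X=0$. Its
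\emph{total object} is $\Tot X=F_nX$. Its \emph{last differential}
$p_X\colon X_1\to X_0$ is the fiber of $F_0X\to F_1X$. A morphism
$u\colon X\to Y$ is a natural transformation; it induces morphisms
$u_i\colon X_i\to Y_i$. A \emph{complex in $\cA$} is a complex in $\cK(\cA)$
whose terms lie in $\cA$. Unless stated otherwise, complexes have length $d+1$.
\end{definition}

Equivalently, a complex is built by successively choosing \emph{attaching maps}
$\Sigma^{i-1}X_i\to F_{i-1}X$ and letting $F_iX$ be the cofiber. If $X$ is a
complex in $\cA$, then $\Tot X/F_iX\in\cD_{\geq i+1}$. Therefore
\begin{equation}\label{eq:skeleta}
\pi_jF_iX\cong\pi_j\Tot X\ \text{ for }j<i,\qquad
\pi_0\Tot X\cong\coker\Hom(-,p_X).
\end{equation}
The objects $\Sigma^{-d-1}(\Tot X/F_{d-i}X)$ form a complex $X\op$ in $\cA\op$.
It has the terms of $X$ in reverse order, and its total object is
$\Sigma^{-d-1}\Tot X$. This is the duality we refer to below.

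\begin{definition}
A complex $X$ in $\cA$ is \emph{left $d$-exact} if $\Ext^i_\cK(\cA,\Tot X)=0$
for $i\neq0$, that is, if $\Tot X$ is a module. It is \emph{right $d$-exact} if
$X\op$ is left $d$-exact, that is, if $\Ext^i_\cK(\Tot X,\cA)=0$ for
$i\neq d+1$. It is a \emph{$d$-exact sequence} if both conditions hold.
\end{definition}

\begin{example}\label{ex:chain}
Let $\cA$ be an ordinary category. Then $F_{i-1}X\in\cD_{\leq i-1}$, so the
space of attaching maps $\Sigma^{i-1}X_i\to F_{i-1}X$ is discrete. It is the
set of morphisms $X_i\to X_{i-1}$ whose composite with $X_{i-1}\to X_{i-2}$
vanishes. By induction, complexes in $\cA$ and their morphisms are ordinary
chain complexes and chain maps. The $\infty$-category $\cK$ is the bounded
homotopy $\infty$-category of $\cA$, see \cite{Kle}, and the $d$-exact
sequences are those of \cite{Jas}.
\end{example}

\subsection{\texorpdfstring{$d$-exact $\infty$}{d-exact infinity}-categories}

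\begin{definition}\label{def:dexact}
Let $\cS$ be a class of $d$-exact sequences in $\cA$ which is closed under
equivalences. Its members are called \emph{admissible}, and their last
differentials are called \emph{fibrations}. The pair $(\cA,\cS)$ is a
\emph{one-sided $d$-exact $\infty$-category} if the following hold:
\begin{enumerate}
\item[(E0)] The zero complex is admissible.
\item[(E1)] Fibrations are closed under composition.
\item[(E2)] For $X\in\cS$ and $f\colon a\to X_0$ in $\cA$, there are $Y\in\cS$
and $u\colon Y\to X$ such that $u_0=f$ and $u_{d+1}$ is an equivalence.
\end{enumerate}
It is a \emph{$d$-exact $\infty$-category} if, in addition:
\begin{enumerate}
\item[(E3)] For $X\in\cS$ and $g\colon X_{d+1}\to b$ in $\cA$, there are
$Y\in\cS$ and $u\colon X\to Y$ such that $u_{d+1}=g$ and $u_0$ is an
equivalence.
\item[(E4)] If $u\colon X\to Y$ is a morphism of complexes in $\cA$ such that
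$X\in\cS$ and $u_0$, $u_{d+1}$ and $\Tot u$ are equivalences, then $Y\in\cS$.
\end{enumerate}
An additive functor from $\cA$ to a stable $\infty$-category is \emph{exact} if
its exact extension to $\cK$ annihilates $\Tot X$ for all $X\in\cS$.
\end{definition}

We do not assume the dual of (E1). It follows from the other axioms by
Corollary~\ref{cor:dual}, as it does for ordinary categories \cite{Kel,Kva}.

\begin{example}\label{ex:barwick}
Let $d=1$. A complex in $\cA$ amounts to a morphism $p\colon y\to z$ and a map
$x\to\fib(p)$ in $\cK$, with $x,y,z\in\cA$. This is the same as a square in
$\cA$ with vertices $x,y,0,z$. The total object is $\Sigma\cofib(x\to\fib p)$.
It is a module if and only if $x\simeq\tau_{\geq0}\fib(p)$, that is, if and
only if the square is cartesian in $\cA$. So the $1$-exact sequences are the
bicartesian squares of this shape.

The exact sequences of an exact $\infty$-category satisfy (E0)--(E3) by
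Barwick's axioms. Axiom (E4) is automatic, since such a morphism $u$ is an
equivalence on $F_0$, $F_2$ and $F_2/F_1$, hence also on $F_1$. Conversely,
Theorem~\ref{thm:main} exhibits a $1$-exact $\infty$-category as an
extension-closed subcategory of a stable one, so it is exact by
\cite[Ex.~3.5]{Bar}.
\end{example}

\begin{example}
The one-sided axioms are strictly weaker, even for $d=1$. Let $\cA$ consist of
the spectra $x$ such that $\bigoplus_i\pi_ix$ is finite, $\pi_ix=0$ for $i>0$,
and $2\pi_0x=0$. It is closed under finite limits, so the fiber sequences of
spectra with terms in $\cA$ satisfy (E0)--(E2). Axiom (E3) fails: the pushout
of $\Sigma^{-1}\mathbb Z/2\to0\to\mathbb Z/2$ along the Bockstein map has
middle term $\mathbb Z/4$.
\end{example}

\section{Rigid subcategories of stable
\texorpdfstring{$\infty$}{infinity}-categories}\label{sec:rigid}

In this section, $\cA$ is a small $d$-rigid additive subcategory of a stable
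$\infty$-category $\cC$, and $\Phi\colon\cK\to\cC$ is the exact extension of
the inclusion. For $b\in\cA$, the map $b\to Rb$ is a connective cover, so
rigidity says that $Qb\in\cD_{\leq-d}$. Consequently,
\begin{equation}\label{eq:Q}
QP\in\cD_{\leq n-d}\qquad\text{for }P\in\cK[m,n].
\end{equation}

\subsection{Acyclic complexes}

\begin{lemma}\label{lem:lift}
Every complex in $\cC$, of any length, whose terms lie in $\cA$ is equivalent
to the image under $\Phi$ of a complex in $\cA$.
\end{lemma}

\begin{proof}
Suppose that the complex has been lifted up to $F_{i-1}\in\cK[0,i-1]$. The next
attaching map is an element of $(\pi_{i-1}R\Phi F_{i-1})(X_i)$. It lifts to
$(\pi_{i-1}F_{i-1})(X_i)$, because $\pi_{i-1}QF_{i-1}=0$ by \eqref{eq:Q}. Let
$F_i$ be the cofiber of a lift.
\end{proof}

\begin{definition}
A complex $X$ in $\cA$ is \emph{$\cC$-acyclic} if $\Phi\Tot X\simeq0$. In this
case $\Phi$ inverts the last attaching map
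$e_X\colon\Sigma^dX_{d+1}\to F_dX$. The \emph{class} of $X$ is the composite
\[
\delta(X)\colon X_0\to\Phi F_dX\xrightarrow{(\Phi e_X)^{-1}}\Sigma^dX_{d+1},
\]
regarded as an element of $\Ext^d_\cC(X_0,X_{d+1})$.
\end{definition}

\begin{prop}\label{prop:class}
Let $X$ and $Y$ be $\cC$-acyclic complexes.
\begin{enumerate}
\item The complex $X$ is a $d$-exact sequence. As a quotient of $\Hom(-,X_0)$,
the module $\Tot X$ is the image of
$\delta(X)_*\colon\Hom(-,X_0)\to\Ext^d_\cC(-,X_{d+1})$.
\item Let $f\colon X_0\to Y_0$ and $g\colon X_{d+1}\to Y_{d+1}$. There is a
morphism $u\colon X\to Y$ with $u_0=f$ and $u_{d+1}=g$ if and only if
$\Sigma^dg\circ\delta(X)=\delta(Y)\circ f$.
\item For such a morphism $u$, the map $\Tot u$ is a monomorphism of modules if
$g$ is an equivalence. It is an isomorphism if $f$ is an equivalence as well.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $R\Phi\Tot X\simeq0$, we have $\Tot X\simeq\Sigma^{-1}Q\Tot X$, which
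lies in $\cD_{\leq0}$ by \eqref{eq:Q}. As $\Tot X$ is connective, $X$ is left
$d$-exact. By duality, it is right $d$-exact.

Let $t\colon a\to X_0$ be a morphism in $\cA$. It factors through $p_X$ if and
only if it vanishes in $\Phi F_1X$. The fiber of $\Phi F_1X\to\Phi F_dX$ lies
in $\cC[1,d-1]$, so it receives no nonzero map from $a$. Hence $t$ factors
through $p_X$ if and only if $\delta(X)t=0$. Now use \eqref{eq:skeleta}.

(2) The condition is necessary by naturality of $\delta$. Assume that it holds.
We first construct maps $v_i\colon F_iX\to F_iY$ for $0\leq i\leq d$, with
$v_0=f$, each extending the previous one up to homotopy. The obstruction to
constructing $v_i$ is the composite
\[
\Sigma^{i-1}X_i\to F_{i-1}X\xrightarrow{v_{i-1}}F_{i-1}Y\to F_iY.
\]
By \eqref{eq:skeleta}, it is an element of $(\pi_{i-1}\Tot Y)(X_i)$. For
$i\geq2$ this group is zero. For $i=1$ the obstruction vanishes by (1), because
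$\delta(Y)fp_X=\Sigma^dg\circ\delta(X)p_X=0$.

Since $\pi_d\Tot Y=0$, there is $g'\colon X_{d+1}\to Y_{d+1}$ with
$v_de_X=e_Y\circ\Sigma^dg'$. Applying $\Phi$ gives
$\Sigma^dg'\circ\delta(X)=\delta(Y)f$. Thus the map
\[
\Sigma^d(g-g')\circ(\Phi e_X)^{-1}\colon\Phi F_dX\to\Sigma^dY_{d+1}
\]
vanishes on $X_0$. By rigidity it vanishes on $\Phi F_{d-1}X$, since
$\Phi(F_{d-1}X/X_0)\in\cC[1,d-1]$. So it has the form $\Sigma^ds\circ\Phi q$,
where $q\colon F_dX\to\Sigma^dX_d$ is the projection and
$s\colon X_d\to Y_{d+1}$ is a morphism in $\cA$. As $\Phi$ is fully faithful on
$\Sigma^d\cA$, the equality $\Sigma^d(g-g')=\Sigma^ds\circ qe_X$ holds in
$\Ho(\cK)$.

Replace $v_d$ by $v_d+e_Y\circ\Sigma^ds\circ q$. The new map still extends
$v_{d-1}$, and it satisfies $v_de_X=e_Y\circ\Sigma^dg$. Choose a homotopy
witnessing this equality and pass to cofibers to define $v_{d+1}$. Choose
homotopies for the other $d$ squares as well. The spine inclusion of
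$\Delta^{d+1}$ is inner anodyne, so the squares assemble to the required
morphism $u$.

(3) By (1), $\Tot u$ is a restriction of
$g_*\colon\Ext^d_\cC(-,X_{d+1})\to\Ext^d_\cC(-,Y_{d+1})$, and it is induced on
quotients by $f_*\colon\Hom(-,X_0)\to\Hom(-,Y_0)$.
\end{proof}

\subsection{The induced \texorpdfstring{$d$}{d}-exact structure}

\begin{lemma}\label{lem:realize}
Let $a,b\in\cA$.
\begin{enumerate}
\item A morphism $\xi\colon a\to\Sigma^db$ is the class of a $\cC$-acyclic
complex if and only if $\fib(\xi)\in\cC[0,d-1]$.
\item A morphism $p\colon b\to a$ is the last differential of a $\cC$-acyclic
complex if and only if its fiber in $\cC$ lies in $\cC[0,d-1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lift}, we may work with complexes in $\cC$. Let $i<j$. A
morphism $F_i\to F_j$ factors as $F_i\to F_{i+1}\to\dots\to F_j$ with
$F_l/F_{l-1}\in\Sigma^l\cA$ if and only if its cofiber lies in $\cC[i+1,j]$.
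Indeed, a filtration of the cofiber can be pulled back to $F_j$. For (1), apply
this to $\xi\colon F_0=a\to F_d=\Sigma^db$ and put $F_{d+1}=0$. For (2), put
$F_0=a$ and apply it to $F_1=\cofib(p)\to F_{d+1}=0$, whose cofiber is
$\Sigma^2\fib(p)$.
\end{proof}

\begin{prop}\label{prop:induced}
If $\cA$ is closed under $d$-extensions in $\cC$, then the $\cC$-acyclic
complexes make $\cA$ a $d$-exact $\infty$-category.
\end{prop}

\begin{proof}
These complexes are $d$-exact by Proposition~\ref{prop:class}, and (E0) and
(E4) are clear. Since $\fib(p'p)\in\fib(p)*\fib(p')$, axiom (E1) follows from
Lemmas~\ref{lem:realize}(2) and~\ref{lem:closed}. For (E2),
Lemma~\ref{lem:realize}(1) provides a $\cC$-acyclic complex $Y$ with
$\delta(Y)=\delta(X)f$, and Proposition~\ref{prop:class}(2) provides the
morphism $Y\to X$. For (E3), do the same with the class
$\Sigma^dg\circ\delta(X)$.
\end{proof}

\section{The stable hull}

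Let $(\cA,\cS)$ be a small one-sided $d$-exact $\infty$-category.

\begin{definition}
A \emph{defect} is a module of the form $\Tot X$ with $X\in\cS$. Let
$\cN\subseteq\cK$ be the stable subcategory generated by the defects. The
\emph{stable hull} of $\cA$ is $\sh(\cA)=\cK/\cN$, and $\eta$ is the composite
$\cA\to\cK\to\sh(\cA)$. We abbreviate $\sh(\cA)$ to $\cH$.
\end{definition}

For an exact $\infty$-category this is Klemenc's definition, by
Example~\ref{ex:barwick}.

\subsection{Weakly effaceable modules}

\begin{definition}
A module $M$ is \emph{weakly effaceable} if, for all $a\in\cA$ and $m\in M(a)$,
there is a fibration $p\colon a'\to a$ with $p^*m=0$. We write $\Eff$ for the
category of these modules.
\end{definition}

\begin{lemma}\label{lem:serre}
The category $\Eff$ is closed under submodules, quotients, extensions and
direct sums. It contains the defects, and each of its objects is a quotient of
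a direct sum of defects.
\end{lemma}

\begin{proof}
By (E0) and (E2), every object is the target of a fibration, so $0\in\Eff$.
Closure under submodules and quotients is clear, and closure under extensions
follows from (E1). Every element of a direct sum lies in a finite subsum, which
gives closure under direct sums. In the situation of (E2) we have
$fp_Y=p_Xu_1$, so $\Tot X=\coker\Hom(-,p_X)$ is weakly effaceable. Finally, if
$p_X^*m=0$, then the map $\Hom(-,X_0)\to M$ given by $m$ factors through
$\Tot X$.
\end{proof}

\begin{lemma}\label{lem:orth}
Let $N\in\cD$ satisfy $\pi_iN\in\Eff$ for all $i$ and $\pi_iN=0$ for $i\gg0$.
\begin{enumerate}
\item If $V\in\cD$ and $\hom(T,V)\simeq0$ for all defects $T$, then
$\hom(N,V)\simeq0$.
\item If $N\in\cD_{\geq-d}$, then $\Hom(N,b)=0$ for all $b\in\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M\in\Eff$. By Lemma~\ref{lem:serre}, there are short exact sequences
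$M^{j+1}\to E^j\to M^j$ for $j\geq0$, where $M^0=M$ and each $E^j$ is a direct
sum of defects. The connecting maps form a sequence
$M\to\Sigma M^1\to\Sigma^2M^2\to\cdots$. Its colimit vanishes, as all its
homotopy modules do. Put $G_j=\fib(M\to\Sigma^jM^j)$. Then
\[
G_0\simeq0,\qquad G_{j+1}/G_j\simeq\Sigma^jE^j,\qquad
\hom(M,V)\simeq\lim_j\hom(G_j,V).
\]
For $V$ as in (1), this gives $\hom(M,V)\simeq0$. Now $N$ is the colimit of the
objects $\tau_{\geq-k}N$, each of which is a finite extension of shifts of
objects of $\Eff$. This proves (1).

For $V=b$, right $d$-exactness of the admissible sequences shows that
$\hom(\Sigma^jE^j,b)$ is concentrated in degree $-d-1-j$. Spectra concentrated
in degrees $\leq-d-1$ are closed under extensions and limits. Hence
$\Hom(\Sigma^iM,b)=0$ for $i\geq-d$, which proves (2).
\end{proof}

\subsection{Properties of the stable hull}\label{sec:properties}

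We apply Notation~\ref{not:R} to the quotient functor $\Phi\colon\cK\to\cH$,
which we mostly omit from the notation. By \eqref{eq:adj}, every object $Rc$
satisfies the hypothesis on $V$ in Lemma~\ref{lem:orth}(1).

\begin{prop}\label{prop:ff}
The following statements hold:
\begin{enumerate}
\item For $P\in\cK$ and $i\in\mathbb Z$, the kernel and the cokernel of the map
of modules $\pi_{-i}P\to\Ext^i_\cH(-,P)$ are weakly effaceable. In particular,
$\Ext^i_\cH(-,b)\in\Eff$ for $b\in\cA$ and $i>0$.
\item The functor $\eta$ is fully faithful and its image is $d$-rigid.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma P=\colim_{N\in\cN_{/P}}N$, a filtered colimit formed in $\cD$.
Proposition~\ref{prop:verdier}, applied with $P'$ running through the shifts of
objects of $\cA$, gives a cofiber sequence
\[
\Gamma P\to P\to RP.
\]
By Lemma~\ref{lem:serre}, an object of $\cN$ has finitely many nonzero homotopy
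modules, all weakly effaceable. The same lemma shows that $\Eff$ is closed
under filtered colimits. So all $\pi_i\Gamma P$ are weakly effaceable, and (1)
follows from the long exact sequence.

For (2), let $b\in\cA$, let $N\to b$ be a morphism with $N\in\cN$, and put
$N'=\tau_{\leq-d-1}N\in\cD$. By Lemma~\ref{lem:orth}(2), the morphism vanishes
on $\tau_{\geq-d}N$, so it factors through $N'$. By Lemma~\ref{lem:orth}(1),
the maps
\[
\Hom(N,\Gamma b)\to\Hom(N,b)\quad\text{and}\quad
\Hom(N',\Gamma b)\to\Hom(N',b)
\]
are bijective. Hence the structure map $N\to\Gamma b$ of the colimit also
factors through $N'$, and so it is zero on $\pi_i$ for $i\geq-d$. As
$\pi_i\Gamma b=\colim\pi_iN$, we conclude that $\Gamma b\in\cD_{\leq-d-1}$.
Therefore $\pi_ib\to\pi_iRb$ is an isomorphism for $i>-d$. For $i\geq0$ this is
full faithfulness, and for $-d<i<0$ it is rigidity.
\end{proof}

From now on we regard $\cA$ as a subcategory of $\cH$, so that
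Section~\ref{sec:rigid} applies. Admissible sequences are $\cH$-acyclic by
construction.

\begin{prop}\label{prop:admissible}
If (E3) holds, then every $\xi\in\Ext^d_\cH(a,b)$ with $a,b\in\cA$ is the class
of an admissible sequence.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:ff}(1), there is $X\in\cS$ with $X_0=a$ and
$\xi p_X=0$. Thus $\xi$ extends in $\cH$ to $F_1X$. For $2\leq i\leq d$, the
obstruction to extending it from $F_{i-1}X$ to $F_iX$ lies in
$\Ext^{d-i+1}_\cH(X_i,b)=0$. So $\xi$ extends to $F_dX\simeq\Sigma^dX_{d+1}$.
This means that $\xi=\Sigma^dg\circ\delta(X)$ for some $g\colon X_{d+1}\to b$.
The admissible sequence obtained from $X$ and $g$ by (E3) has class $\xi$, by
naturality of $\delta$.
\end{proof}

We also record a criterion for recognizing the stable hull. It is a variant of
Keller's criterion, compare \cite{SW}.

\begin{prop}\label{prop:recognize}
Let $\varphi\colon\cA\to\cC$ be a fully faithful exact functor to a stable
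$\infty$-category. Suppose that $\Ext^i_\cC(\varphi(-),\varphi b)\in\Eff$ for
all $b\in\cA$ and $i>0$. Then the induced exact functor $\cH\to\cC$ is fully
faithful.
\end{prop}

\begin{proof}
For $b\in\cA$, let $V\in\cD$ be the fiber of
$\hom_\cH(-,b)\to\hom_\cC(\varphi(-),\varphi b)$. By Proposition~\ref{prop:ff}
and the hypotheses, $\pi_iV=0$ for $i\geq0$ and $\pi_iV\in\Eff$ for $i<0$. By
\eqref{eq:adj} for $\cH$ and for $\cC$, we have $\hom(T,V)\simeq0$ for all
defects $T$. Lemma~\ref{lem:orth}(1) gives $\hom(V,V)\simeq0$, so $V\simeq0$.
The claim follows since $\cA$ generates $\cH$ as a stable $\infty$-category.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The universal property follows from Propositions~\ref{prop:K}
and~\ref{prop:verdier}, and (1) is Proposition~\ref{prop:ff}(2).

Suppose that $\cA$ is $d$-exact. Then (3) follows from
Proposition~\ref{prop:admissible} and Lemma~\ref{lem:realize}(1). For (2), let
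$Y$ be an $\cH$-acyclic complex. By Proposition~\ref{prop:admissible}, there is
$X\in\cS$ with the same end terms and the same class as $Y$.
Proposition~\ref{prop:class} gives a morphism $u\colon X\to Y$ such that $u_0$,
$u_{d+1}$ and $\Tot u$ are equivalences. Hence $Y\in\cS$ by (E4).

Conversely, if (2) and (3) hold, then $\cS$ is the class of $\cH$-acyclic
complexes, and $\cA$ is $d$-exact by Proposition~\ref{prop:induced}.
\end{proof}

\begin{corollary}\label{cor:dual}
Let $(\cA,\cS)$ be $d$-exact.
\begin{enumerate}
\item The complexes $X\op$ with $X\in\cS$ make $\cA\op$ a $d$-exact
$\infty$-category, whose stable hull is $\cH\op$.
\item Every left $d$-exact complex $X$ with $\Tot X\in\Eff$ is admissible.
\end{enumerate}
\end{corollary}

\begin{proof}
Rigidity and acyclicity are self-dual. So is closure under $d$-extensions,
because $\cofib(\Sigma^{-d}\xi)\simeq\Sigma^{1-d}\fib(\xi)$. Thus (1) follows
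from Theorem~\ref{thm:main}, Proposition~\ref{prop:induced} and the equivalence
$\cK(\cA\op)\simeq\cK\op$. In (2), Lemma~\ref{lem:orth}(1) and \eqref{eq:adj}
give $\hom_\cH(\Tot X,c)\simeq0$ for all $c$, so $X$ is $\cH$-acyclic.
\end{proof}

We call the fibrations of $\cA\op$ the \emph{cofibrations} of $\cA$.

\subsection{Cluster tilting subcategories}

For an exact $\infty$-category $\cE$, we compute $\Ext_\cE$ in $\sh(\cE)$. If
$\cE$ is an ordinary exact category, then $\sh(\cE)$ is its bounded derived
$\infty$-category \cite{Kle}, so these are the usual groups.

\begin{definition}
An additive subcategory $\cA$ of an exact $\infty$-category $\cE$ is
\emph{$d$-cluster tilting} if the following hold:
\begin{enumerate}
\item The subcategory $\Ho(\cA)$ is functorially finite in $\Ho(\cE)$.
\item Every $x\in\cE$ admits a fibration $a\to x$ and a cofibration $x\to a'$
with $a,a'\in\cA$.
\item $\cA=\{x\mid\Ext^i_\cE(\cA,x)=0\text{ for }0<i<d\}
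=\{x\mid\Ext^i_\cE(x,\cA)=0\text{ for }0<i<d\}$.
\end{enumerate}
\end{definition}

\begin{prop}[{cf.~\cite[Th.~B]{MN}}]\label{prop:ct}
Let $\cA$ be $d$-cluster tilting in a small exact $\infty$-category $\cE$, and
put $\cC=\sh(\cE)$.
\begin{enumerate}
\item For every $Z_1\in\cE$, there are exact sequences $Z_i\to X_i\to Z_{i-1}$
in $\cE$ for $2\leq i\leq d$, with $X_i\in\cA$ and $Z_d\in\cA$. Moreover,
$\cE\subseteq\cC[0,d-1]\cap\cC[1-d,0]$.
\item The subcategory $\cA\subseteq\cC$ is $d$-rigid and closed under
$d$-extensions. Hence the $\cC$-acyclic complexes form a $d$-exact structure on
$\cA$, which we call the \emph{induced} one.
\item The resulting functor $\sh(\cA)\to\cC$ is an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
By the case $d=1$ of Theorem~\ref{thm:main} and Lemma~\ref{lem:realize}, $\cE$
is closed under extensions in $\cC$, and a morphism in $\cE$ is a fibration if
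and only if its fiber in $\cC$ lies in $\cE$.

(1) We may assume $d\geq2$, as otherwise $\cA=\cE$. Given $x\in\cE$, choose a
fibration $p\colon a\to x$ with $a\in\cA$ and a right $\cA$-approximation
$a'\to x$. The fiber $x'$ of $a\oplus a'\to x$ lies in
$\fib(p)*a'\subseteq\cE$. For $b\in\cA$, the long exact sequence gives
$\Ext^1(b,x')=0$ and $\Ext^{i+1}(b,x')\cong\Ext^i(b,x)$ for $1\leq i\leq d-2$.
So $d-1$ repetitions of this step lead to an object of $\cA$. Since
$x\in\cA*\Sigma x'$, we obtain $\cE\subseteq\cC[0,d-1]$. The other inclusion is
dual.

(2) Rigidity holds by definition. We claim that, for $n\geq1$ and $x,y\in\cE$,
every $\xi\colon x\to\Sigma^ny$ satisfies
\[
\fib(\xi)\in\cC[0,n-2]*\Sigma^{n-1}\cE.
\]
For $n=1$, this is closure of $\cE$ under extensions. Let $n\geq2$. By
Proposition~\ref{prop:ff}(1) for $\cE$, some fibration $a\to x$ annihilates
$\xi$. After composing with a further fibration, we may assume $a\in\cA$. Let
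$x'\in\cE$ be the fiber. Then $\xi$ is the composite of $x\to\Sigma x'$ with
$\Sigma\xi'$ for some $\xi'\colon x'\to\Sigma^{n-1}y$. Hence
$\fib(\xi)\in a*\Sigma\fib(\xi')$, and the claim follows by induction. For
$n=d$, part (1) and Lemma~\ref{lem:sort} now give
\[
\fib(\xi)\in\cC[0,d-2]*\cC[0,d-1]\subseteq\cC[0,d-1].
\]

(3) By (1) and Lemma~\ref{lem:realize}(2), a fibration of $\cE$ between objects
of $\cA$ is a fibration of $\cA$. As in the proof of (2), such fibrations
annihilate all classes in $\Ext^i_\cC(a,b)$ for $a,b\in\cA$ and $i>0$. So the
functor is fully faithful by Proposition~\ref{prop:recognize}. Its image is a
stable subcategory containing $\cE$ by (1), hence it is all of $\cC$.
\end{proof}

For the rest of this subsection, $\cA$ is a small weakly idempotent complete
$d$-exact $\infty$-category and $\cH=\sh(\cA)$.

\begin{lemma}\label{lem:obscure}
A morphism $p\colon y\to z$ in $\cA$ with $\coker\Hom(-,p)\in\Eff$ is a
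fibration.
\end{lemma}

\begin{proof}
Effacing the class of $\mathrm{id}_z$, we find $t\colon y'\to y$ such that $pt$
is a fibration. The fiber in $\cH$ of $(p,pt)\colon y\oplus y'\to z$ lies in
$\fib(pt)*y$, hence in $\cH[0,d-1]$ by Lemmas~\ref{lem:realize}(2)
and~\ref{lem:closed}. The morphisms $(p,pt)$ and $(p,0)$ differ by an
automorphism of $y\oplus y'$, so this fiber is $\fib(p)\oplus y'$. By
Lemma~\ref{lem:cancel}, $\fib(p)\in\cH[0,d-1]$. Now apply
Lemma~\ref{lem:realize}(2) and Theorem~\ref{thm:main}(2).
\end{proof}

\begin{notation}
Let $\cH^+$ consist of the objects $x\in\cH$ such that the module
$\Ext^i_\cH(-,x)$ is weakly effaceable for all $i>0$. Define $\cH^-$ dually,
using Corollary~\ref{cor:dual}.
\end{notation}

By Lemma~\ref{lem:serre} and Proposition~\ref{prop:ff}, both subcategories
contain $\cA$ and are closed under extensions and retracts. Moreover, $\cH^+$
is closed under cofibers and $\cH^-$ is closed under fibers.

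\begin{prop}\label{prop:heart}
We have $\cH^+\cap\cH^-=\cH[0,d-1]\cap\cH[1-d,0]$.
\end{prop}

\begin{proof}
The closure properties just listed give the inclusion $\supseteq$. For the
converse, we prove the following claim: if $x\in\cH^+$ is the image of
$P\in\cK[m,n]$ with $m\leq0\leq n$, then $x$ is also the image of an object of
$\cK[0,\max(n,d-1)]$.

Suppose $m<0$. The two lowest layers of $P$ give a morphism $p$ in $\cA$ and a
map $F=\Sigma^m\cofib(p)\to P$ with $P/F\in\cK[m+2,n]$. In particular,
$\tau_{\leq m}F\simeq\tau_{\leq m}P$ and $\pi_mP\cong\coker\Hom(-,p)$. This
module is weakly effaceable by Proposition~\ref{prop:ff}(1), since $x\in\cH^+$.
By Lemma~\ref{lem:obscure}, $p=p_X$ for some $X\in\cS$. Put $T=\Sigma^m\Tot X$.
The map $F=\Sigma^mF_1X\to T$ identifies $T$ with $\tau_{\leq m}F$, so it
factors through $P$. The object $P'=\fib(P\to T)$ again has image $x$, and
\[
P'\simeq\fib(P/F\to T/F)\in\cK[m+1,m+d]*\cK[m+2,n]
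\subseteq\cK[m+1,\max(n,d-1)].
\]
Repeating this step proves the claim.

Now let $x\in\cH^+\cap\cH^-$. By the claim, $x$ comes from $\cK[0,n]$ for some
$n\geq0$. By the dual claim, it comes from $\cK[1-d,0]$. By the claim once
more, it comes from $\cK[0,d-1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ct}]
By Proposition~\ref{prop:heart}, $\cE=\cH^+\cap\cH^-$. So $\cE$ is closed under
extensions and retracts in $\cH$, and is therefore a weakly idempotent complete
exact $\infty$-category.

Let $x\in\cE\cap\cH[0,n]$ with $0\leq n\leq d-1$. There is a cofiber sequence
\begin{equation}\label{eq:approx}
x'\to a\to x\qquad\text{with }a\in\cA\text{ and }x'\in\cH[0,n-1].
\end{equation}
We have $x'\in\cH^+$, and $x'\in\cH^-$ since $\cH^-$ is closed under fibers. So
$a\to x$ is a fibration in $\cE$. It is a right $\cA$-approximation, because
$\Ext^1_\cH(\cA,x')=0$ by rigidity. Together with the dual statement, this
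gives the first two conditions for $\cA$ to be $d$-cluster tilting.

The fiber of a fibration of $\cA$ lies in $\cH[0,d-1]\cap\cH^-\subseteq\cE$, so
fibrations of $\cA$ are fibrations of $\cE$. Consider a class in
$\Ext^i_\cH(x,y)$ with $x,y\in\cE$ and $i>0$. Since $y\in\cH^+$, its pullback
along $a\to x$ is annihilated by a fibration of $\cA$. Thus
Proposition~\ref{prop:recognize} applies to the exact $\infty$-category $\cE$,
and $\sh(\cE)\to\cH$ is fully faithful. Its image contains $\cA$, so it is an
equivalence. In particular, $\Ext_\cE=\Ext_\cH$.

Let $x\in\cE\cap\cH[0,n]$, with $n\leq d-1$, satisfy $\Ext^i(x,\cA)=0$ for
$0<i<d$. We show that $x\in\cA$ by induction on $n$, the case $n=0$ being
clear. Since $\Sigma x'\in\cH[1,d-1]$, the sequence \eqref{eq:approx} splits.
So $x'$ is a retract of $a$ and satisfies the same vanishing condition. By
induction $x'\in\cA$, and then $x\in\cA$ by weak idempotent completeness. With
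the dual argument, this shows that $\cA$ is $d$-cluster tilting in $\cE$. The
induced structure is $\cS$ by Theorem~\ref{thm:main}(2).

Let $\cE'$ be another weakly idempotent complete exact $\infty$-category in
which $\cA$ is $d$-cluster tilting with induced structure $\cS$.
Proposition~\ref{prop:ct} identifies $\sh(\cE')$ with $\cH$ under $\cA$ and
shows that $\cE'\subseteq\cE$. Conversely, since $\cA\subseteq\cE'$,
\[
\cE=\cH[0,d-1]\cap\cH[1-d,0]\subseteq\sh(\cE')^+\cap\sh(\cE')^-=\cE',
\]
where the last equality is Proposition~\ref{prop:heart} for the $1$-exact
$\infty$-category $\cE'$. Both exact structures are induced from $\cH$, so they
agree.

Finally, let $x\in\cH[0,d-1]$ and $y\in\cH[1-d,0]$. Then $\hom_\cH(x,y)$ is a
finite extension of spectra $\Sigma^{-j}\hom_\cH(a,b)$ with $j\geq0$ and
$a,b\in\cA$. This proves the statement on truncated mapping spaces.
\end{proof}

\begin{corollary}[{cf.~\cite{Tom}}]\label{cor:stable}
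In Theorem~\ref{thm:ct}, we have $\cE=\sh(\cA)$ if and only if, for all
$a\in\cA$, the morphism $0\to a$ is a fibration and $a\to0$ is a cofibration.
\end{corollary}

\begin{proof}
Under these conditions, every module over $\cA$ or $\cA\op$ is weakly
effaceable, so $\cH^+=\cH^-=\cH$. Conversely, if $\cE=\cH$, then
$\Sigma^{-1}a\in\cH[0,d-1]$. So $0\to a$ is a fibration by
Lemma~\ref{lem:realize}(2), and dually $a\to0$ is a cofibration.
\end{proof}

\subsection{Ordinary \texorpdfstring{$d$}{d}-exact categories}

Let $\cA$ be an ordinary additive category. We recall Jasso's definition
\cite[Sec.~4]{Jas}. A \emph{weak isomorphism} is a morphism of $d$-exact
sequences which is invertible in two consecutive degrees, or in degrees $0$ and
$d+1$. A \emph{$d$-pullback} of $X$ along $f\colon Y_0\to X_0$ is a chain map
\[
(Y_d\to\dots\to Y_0)\longrightarrow(X_d\to\dots\to X_0)
\]
which extends $f$ and has a left $d$-exact mapping cone. Jasso requires that
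$\cS$ be closed under weak isomorphisms in both directions, that (E0) and (E1)
hold, that every $X\in\cS$ have a $d$-pullback along every $f$ in which
$Y_1\to Y_0$ is a fibration, and that the dual axioms hold.

\begin{prop}\label{prop:jasso}
A class $\cS$ of $d$-exact sequences in a small ordinary additive category
satisfies Jasso's axioms if and only if it is a $d$-exact structure in the
sense of Definition~\ref{def:dexact}.
\end{prop}

\begin{proof}
Assume Jasso's axioms. Then (E4) is a special case of closure under weak
isomorphisms. By \cite[Prop.~4.8]{Jas}, the $d$-pushouts provided by the axioms
extend to morphisms of admissible sequences which are the identity in degree
$0$. This is (E3), and (E2) is dual.

Conversely, assume (E0)--(E4). By Corollary~\ref{cor:dual}(1), it is enough to
treat $d$-pullbacks and weak isomorphisms. Let $u\colon Y\to X$ be as in (E2).
The cone of its restriction to degrees $\leq d$ has total object
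$\cofib(\Tot u)$. This is a module by Proposition~\ref{prop:class}(3), so the
restriction is a $d$-pullback.

Let $u\colon X\to Y$ be a weak isomorphism. Suppose first that $u_0$ and
$u_{d+1}$ are invertible. Then $\Tot Y$ is a quotient of $\Tot X$, so $X\in\cS$
implies $Y\in\cS$ by Corollary~\ref{cor:dual}(2). The reverse implication is
dual. Suppose next that $u_k$ and $u_{k+1}$ are invertible, where
$0\leq k\leq d$. Cancelling these two isomorphisms in the mapping cone of $u$
leaves nothing in degree $k+1$. Hence $C=\cofib(\Tot u)$ splits as
$C'\oplus C''$ with $C'\in\cK[0,d]$ and $C''\in\cK[2,d+2]$. As $X$ and $Y$ are
left $d$-exact, $C\in\cD_{\leq1}$, which forces $C''\simeq0$. As they are right
$d$-exact, $\Ext^i(C,\cA)=0$ for $i\leq d$. Since $\Ext^i(C',\cA)=0$ for $i>d$,
this forces $C'\simeq0$. So $\Tot u$ is an equivalence, and
Theorem~\ref{thm:main}(2) shows that $X\in\cS$ if and only if $Y\in\cS$.
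\end{proof}

We now construct the example for Theorem~\ref{thm:example}. Let $d\geq2$ and
fix a field. Let $\Lambda$ be the path algebra of the linearly oriented quiver
of type $A_{d+1}$, modulo the square of its radical. The indecomposable
$\Lambda$-modules are $d$ projective-injective modules and simple modules
$s_0,\dots,s_d$, where $\Ext^i(s_j,s_l)\neq0$ if and only if $l=j+i$. It
follows that the projective-injective modules, $s_0$ and $s_d$ additively
generate a $d$-cluster tilting subcategory $\cB$ of
$\operatorname{mod}\Lambda$. This is a standard example. The indecomposable
objects of $\cB$ are the terms of the augmented minimal projective resolution
\[
x_\bullet=(x_{d+1}\to x_d\to\dots\to x_0),\qquad x_0=s_0,\quad x_{d+1}=s_d.
\]
The morphisms between them are spanned by the identities and the displayed
arrows.

\begin{lemma}\label{lem:B}
The $d$-exact sequences in $\cB$ are the direct sums of a contractible complex
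and a number of copies of $x_\bullet$. They form a $d$-exact structure on
$\cB$.
\end{lemma}

\begin{proof}
The listed complexes are exact in $\operatorname{mod}\Lambda$, so they belong
to the induced structure of Proposition~\ref{prop:ct}. It remains to show that
there are no other $d$-exact sequences. Modules over $\cB$ are modules over the
radical square zero algebra of linearly oriented type $A_{d+2}$. The
finite-dimensional indecomposable ones are projective or simple, and the simple
module $S_j$ at $x_j$ has the minimal resolution $x_{d+1}\to\dots\to x_j$. A
nonzero finite-dimensional module $M$ of projective dimension $m$ has
$\Ext^m(M,\cB)\neq0$. So if $X$ is $d$-exact, every indecomposable summand of
$\Tot X$ has projective dimension $d+1$, and hence is $S_0$. As $X$ is a
projective resolution of $\Tot X$, the claim follows.
\end{proof}

Let $\Omega=\{0,1\}^{\mathbb N}$ be the Cantor set, and put
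\[
\cP=\colim_m\cB^{\{0,1\}^m},
\]
where the transition functors are induced by forgetting the last coordinate.
Objects and morphisms of $\cP$ are locally constant families in $\cB$ indexed
by $\Omega$. A clopen subset $U\subseteq\Omega$ decomposes $\cP$ as a product,
and we write $b=b|_U\oplus b|_{\Omega\setminus U}$ accordingly. A complex in
$\cP$ is $d$-exact if and only if it is so at each point of $\Omega$. Every
finite diagram is defined at a finite stage, so (E0)--(E4) can be checked
pointwise. By Lemma~\ref{lem:B}, the class of all $d$-exact sequences is
therefore a $d$-exact structure on $\cP$.

For $b\in\cP$, let $\ell_b\colon\Omega\to\mathbb Z_{\geq0}$ be the locally
constant function which records the multiplicity of $x_0$. For a locally
constant function $f$, let $\lev(f)$ be the least $m$ such that $f$ depends
only on the first $m$ coordinates.

\begin{prop}\label{prop:A}
The subcategory
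\[
\cA=\{b\in\cP\mid\lev(\ell_b)\leq\max\ell_b\}
\]
is additive, and $\cK(\cA)\simeq\cK(\cP)$. The $d$-exact sequences of $\cP$
with terms in $\cA$ form a $d$-exact structure on $\cA$, and not all of them
are contractible.
\end{prop}

\begin{proof}
For $b,c\in\cA$ we have
\[
\lev(\ell_b+\ell_c)\leq\max\{\lev(\ell_b),\lev(\ell_c)\}
\leq\max(\ell_b+\ell_c),
\]
so $\cA$ is additive. It contains the constant families. For $b\in\cP$, it also
contains $b\oplus x_0^{\oplus N}$ as soon as $N\geq\lev(\ell_b)$. Hence the
fully faithful functor $\cK(\cA)\to\cK(\cP)$ is an equivalence.

By Theorem~\ref{thm:main}, $\cP$ is $d$-rigid and closed under $d$-extensions
in $\sh(\cP)$. An object of $\cP*\dots*\Sigma^{d-1}\cP$ is the total object of
a complex of length $d-1\geq1$ with terms in $\cP$. For each pair of adjacent
degrees, add the two-term complex given by the identity of $x_0^{\oplus N}$.
This does not change the total object, and for large $N$ all terms then lie in
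$\cA$. So $\cA$ is also $d$-rigid and closed under $d$-extensions in
$\sh(\cP)$, and Proposition~\ref{prop:induced} gives the stated structure. The
constant sequence $x_\bullet$ is admissible and not contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\cA$ be as in Proposition~\ref{prop:A}. By Proposition~\ref{prop:jasso},
it is $d$-exact in Jasso's sense. Suppose that the additive category $\cA$ is
$d$-cluster tilting in an exact $\infty$-category $\cE$. After enlarging the
universe, we may assume that $\cE$ is small. Put $\cC=\sh(\cE)$. We prove that
\[
\Ext^d_\cC(\cA,\cA)=0.
\]
By Proposition~\ref{prop:class}(1), every $\cC$-acyclic complex in $\cA$ is
then contractible. In particular, the admissible sequence $x_\bullet$ does not
vanish in $\cC$, which for ordinary $\cE$ is the bounded derived category. So
$\cE$ does not induce the given $d$-exact structure.

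Assume that $0\neq\xi\in\Ext^d_\cC(X_0,b)$ with $X_0,b\in\cA$. As in the proof
of Proposition~\ref{prop:ct}(2), there is a fibration $X_1\to X_0$ of $\cE$
with $X_1\in\cA$ which annihilates $\xi$. Let $Z_1$ be its fiber and put
$Z_0=X_0$. Proposition~\ref{prop:ct}(1) gives exact sequences
$Z_i\to X_i\to Z_{i-1}$ in $\cE$ for $1\leq i\leq d$, with $X_i\in\cA$ and
$X_{d+1}:=Z_d\in\cA$. The connecting maps form a complex
\[
Z_0\to\Sigma Z_1\to\dots\to\Sigma^dZ_d\to0
\]
in $\cC$ with terms $X_i$. By Lemma~\ref{lem:lift}, it comes from a
$\cC$-acyclic complex $X$ in $\cA$. This complex is $d$-exact in $\cA$, hence
in $\cP$, as every object of $\cP$ is a retract of an object of $\cA$. It is
not contractible, because $X_1\to X_0$ annihilates $\xi$ and so has no section.
Let $X_{\mathrm{ev}}$ and $X_{\mathrm{odd}}$ be the sums of its terms of even
and odd degree. By Lemma~\ref{lem:B}, the function
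\[
r=\ell_{X_{\mathrm{ev}}}-\ell_{X_{\mathrm{odd}}}
\]
counts the copies of $x_\bullet$ in $X$. So $r\geq0$ and $r\neq0$.

We claim that, for every clopen subset $U\subseteq\Omega$, the object
\[
W=X_{\mathrm{odd}}|_U\oplus X_{\mathrm{ev}}|_{\Omega\setminus U}
\]
of $\cP$ lies in $\cA$. Let $\Phi\colon\cK(\cP)\simeq\cK(\cA)\to\cC$ extend the
inclusion of $\cA$. The product decomposition of $\cP$ given by $U$ extends to
$\cK(\cP)$. For $V\in\{U,\Omega\setminus U\}$ and $-1\leq i\leq d+1$, put
$Z_i^V=\Phi(\Sigma^{-i}F_iX|_V)$. Then
$Z_i\simeq Z_i^U\oplus Z_i^{\Omega\setminus U}$ for $0\leq i\leq d$. We have
$Z_{-1}^V=0$, and $Z_{d+1}^V\simeq0$ because it is a retract of
$\Sigma^{-d-1}\Phi\Tot X\simeq0$. By the definition of the terms of a complex,
\[
\Phi(X_i|_V)\in Z_i^V*Z_{i-1}^V\qquad\text{for }0\leq i\leq d+1.
\]
As $i$ runs through the indices of one parity, each of $Z_0^V,\dots,Z_d^V$
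occurs exactly once on the right. So both $\Phi(X_{\mathrm{odd}}|_V)$ and
$\Phi(X_{\mathrm{ev}}|_V)$ lie in $Z_d^V*\dots*Z_0^V$. Take the direct sum of
the odd filtration over $U$ and the even filtration over $\Omega\setminus U$.
This gives
\[
\Phi W\in Z_d*\dots*Z_0\subseteq\cE.
\]
As $\Phi W$ is a retract of $\bigoplus_iX_i$, we have
$\Ext^i_\cC(\cA,\Phi W)=0$ for $0<i<d$. Since $\cA$ is $d$-cluster tilting,
$\Phi W\in\cA$. The functor $\Phi$ is fully faithful on $\cA$, hence on $\cP$,
so $W\in\cA$. This proves the claim.

Now choose an integer $m$ greater than $\lev(\ell_{X_{\mathrm{ev}}})$,
$\lev(r)$ and $\max\ell_{X_{\mathrm{ev}}}$. Pick a point of $\Omega$ at which
$r>0$, and let $U$ be the set of points with the same first $m$ coordinates.
Then $\ell_W=\ell_{X_{\mathrm{ev}}}-r\cdot1_U$. Changing the $m$-th coordinate
of a point of $U$ changes the value of $\ell_W$. Therefore
\[
\lev(\ell_W)\geq m>\max\ell_{X_{\mathrm{ev}}}\geq\max\ell_W,
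\]
which contradicts $W\in\cA$.
\end{proof}

\appendix
\section{Lemmas on iterated extensions}

Throughout, $\cA$ is a $d$-rigid additive subcategory of a stable
$\infty$-category $\cC$.

\begin{lemma}\label{lem:sort}
Let $i_1,\dots,i_k$ be integers in $[m,n]$ such that $i_s-i_t\leq d-2$ whenever
$s<t$. Then $\Sigma^{i_1}\cA*\dots*\Sigma^{i_k}\cA\subseteq\cC[m,n]$.
\end{lemma}

\begin{proof}
An object of $\Sigma^i\cA*\Sigma^j\cA$ is classified by an element of
$\Ext^{i-j+1}(\cA,\cA)$. If $0\leq i-j\leq d-2$, it is therefore a direct sum.
So we may interchange two adjacent factors with decreasing indices, and merge
two adjacent factors with equal indices. Both operations preserve the
hypothesis. After finitely many steps, the indices increase strictly.
\end{proof}

\begin{lemma}[{cf.~\cite[Lem.~4.3]{CLZZ}}]\label{lem:closed}
If $\cA$ is closed under $d$-extensions, then $\cC[0,d-1]$ is closed under
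extensions.
\end{lemma}

\begin{proof}
The hypothesis says that $\Sigma^{d-1}\cA*\cA\subseteq\cC[0,d-1]$. Hence
\begin{align*}
\cC[0,d-1]*\cC[0,d-1]&=\cC[0,d-2]*(\Sigma^{d-1}\cA*\cA)*\cC[1,d-1]\\
&\subseteq\cC[0,d-2]*\cC[0,d-1]*\cC[1,d-1].
\end{align*}
In the last product, no index $d-1$ precedes an index $0$. So
Lemma~\ref{lem:sort} applies.
\end{proof}

\begin{lemma}\label{lem:cancel}
Suppose that $\cA$ is weakly idempotent complete. If $a\in\cA$ and
$x\oplus a\in\cC[0,d-1]$, then $x\in\cC[0,d-1]$.
\end{lemma}

\begin{proof}
Choose a cofiber sequence $a_0\to x\oplus a\to w$ with $a_0\in\cA$ and
$w\in\cC[1,d-1]$. By rigidity, $\Hom(a,w)=0$. So the inclusion of $a$ lifts to
a morphism $a\to a_0$, which is a split monomorphism. Its cofiber $a_0/a$ lies
in $\cA$, and there is a cofiber sequence $a_0/a\to x\to w$.
\end{proof}

\end{document}
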